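\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{(\mathrm{SC}_\infty)}
\newcommand{\SI}{(\mathrm{SI}_\infty)}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Cp}{cap}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Flows, cuts and rays]{Flows, cuts and rays: exact criteria for stochastic completeness of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize stochastic completeness at infinity of arbitrary weighted graphs by flows, and completeness of all their subgraphs by cuts. We prove a test along rays which strictly contains the known volume and capacity tests for intrinsic metrics and which has a converse. Finally, we find the exact volume threshold in the combinatorial distance and the optimal uniqueness class for the heat equation.
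\end{abstract}
\maketitle

\section*{Introduction}

The heat semigroup of an infinite graph may lose heat to infinity in finite time. Extending work of Feller, Reuter and Wojciechowski, Keller and Lenz \cite[Theorem~1]{KL} showed for arbitrary weighted graphs that this happens exactly if certain elliptic and parabolic equations have nontrivial bounded solutions. It is natural to ask which feature of the network produces these solutions, and which growth condition should replace boundedness. In this paper we
\begin{itemize}
\item add conditions on flows to their list of equivalences, together with a variational formula for the lost heat (Theorem~\ref{flows}),
\item characterize the graphs all of whose subgraphs are complete (Theorem~\ref{cuts}),
\item strengthen Grigor'yan's test until it has a converse (Theorem~\ref{rays}),
\item find the exact volume threshold in the combinatorial distance (Theorem~\ref{cubic}),
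\item find the optimal uniqueness class for the heat equation (Theorem~\ref{class}).
\end{itemize}

The theorem of Keller and Lenz has been supplemented by a weak Omori--Yau principle \cite{Hu1}, and by characterizations through $\alpha$-superharmonic functions \cite{SW} and nonlinear equations \cite{BHSW}. These concern solutions of equations or of pointwise inequalities. Theorem~\ref{flows} asks instead for a flow for which one sum is finite, as does T.~Lyons' criterion for transience \cite{Ly}. The functional in our formula is known from large deviations \cite{BFG}, and the proof rests on the classical logarithmic and Doob transforms. The case in which the flow is an exact gradient is close to the Green formula criterion of Grigor'yan and Masamune \cite{GM}.

\smallskip

On the geometric side, Grigor'yan's test $\int^\infty r\,dr/\log m(B_r)=\infty$ for manifolds \cite{Gri} was carried over to graphs with intrinsic metrics by Folz \cite{Fo} and by Huang, Keller and Schmidt \cite{HKS}. The strongest version known to us replaces the volume of balls by their capacity. It is due to Gu, Hao, Huang and Sun \cite{GHHS} for locally finite graphs and to Ding, Huang, Liu and Zhou \cite{DHLZ} for regular Dirichlet forms without killing. Theorem~\ref{rays} is strictly stronger on graphs, and it needs neither balls nor metric completeness. Moreover, whenever its hypothesis fails, an incomplete tree can be folded into the graph. For sufficiency we use random paths along a flow and a Hardy type inequality, as is done in \cite{GHHS}. For the converse we use the duality between extremal length and measures on paths \cite{Fu,ADS}.

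\smallskip

The last two theorems close gaps between known criteria and known examples. In the combinatorial distance, growth $O(r^3)$ implies completeness \cite{GHM}, while there are incomplete antitrees of growth $r^{3+\eps}$ \cite{Wo}. For the heat equation and jump size at most one, Huang \cite{Hu2} proved uniqueness under the growth bound $\exp(\gamma r\log r)$ with $\gamma<1/2$, and gave counterexamples on $\Z$ for $\gamma>2\sqrt2$. Grigor'yan's larger class was recovered in \cite{HKS} when the jump size decays fast enough. In both problems we obtain a necessary and sufficient condition on the growth function.

\smallskip

Section~\ref{Framework} contains the statements and Section~\ref{Basic} some basic facts. Flows and cuts are treated in Sections~\ref{Flows} and~\ref{Cuts}, and the test along rays and its converse in Sections~\ref{Rays} and~\ref{Trees}. Sections~\ref{Cubic} and~\ref{Heat} deal with the two thresholds.

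\section{Framework and results}\label{Framework}

We work in the setting of \cite{KL}. Thus $V$ is countable, $m:V\to(0,\infty)$ is a measure, and a weighted graph consists of a killing term $c:V\to[0,\infty)$ and a symmetric $b:V\times V\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$. Neither local finiteness nor connectedness is assumed. We write
$$\nu=m+c,\qquad \cL f(x)=\sum_y b(x,y)(f(x)-f(y)).$$
(For the role of $\nu$ compare \cite[Proposition~7.8]{BHSW}.) The generator $L$ of the associated regular Dirichlet form is a restriction of $\widetilde L=(\cL+c)/m$. For $\alpha>0$ put $\kappa=\alpha m+c$ and
$$M_t=e^{-tL}1+\int_0^te^{-sL}\frac cm\,ds,\qquad w=\int_0^\infty\alpha e^{-\alpha t}(1-M_t)\,dt.$$
By \cite[Theorem~1]{KL}, $w$ solves $(\cL+\kappa)w=0$ and is the largest $0\le l\le1$ with $(\cL+\kappa)l\le0$. That theorem lists six equivalent assertions (i)--(vi). Among them are $w\not\equiv0$ (for one, and then all, $\alpha$) and the existence of a nontrivial bounded non-negative solution of the heat equation with initial value $0$. The graph satisfies $\SI$ if they hold and $\SC$ otherwise.

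A \emph{unit flow from $o\in V$} is a map $q:V\times V\to[0,\infty)$ which vanishes where $b$ does, has finite row and column sums, and satisfies $\sum_y(q(x,y)-q(y,x))=1_o(x)$. Let $\Phi(q,p)=q\log(q/p)-q+p\geq 0$, where $\Phi(0,p)=p$ and $\Phi(q,0)=\infty$ for $q>0$. For $g:V\to[0,\infty)$ define
\begin{align*}
I(q,g)&=\sum_x\kappa(x)g(x)+\sum_{x,y}\Phi\big(q(x,y),g(x)b(x,y)\big),\\
Z(x,y)&=q(x,y)-q(y,x)-b(x,y)(g(x)-g(y)).
\end{align*}

\begin{theorem}\label{flows} (Characterization by flows) For every weighted graph, every $\alpha>0$ and every $o\in V$,
$$w(o)=\exp\big(-\inf I(q,g)\big),$$
where $q$ ranges over the unit flows from $o$ and $g$ over the non-negative functions. The infimum is attained if it is finite. Each of the following is equivalent to $\SI$:
\begin{itemize}
\item[(vii)] There are a unit flow $q$ from some vertex and a $g\ge0$ with $I(q,g)<\infty$.
\item[(viii)] There are a unit flow $q$ from some vertex and a bounded $g\geq 0$ in $\ell^1(V,\nu)$ such that, with $0/0=0$,
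$$\sum_{x,y}\frac{Z(x,y)^2}{|Z(x,y)|+b(x,y)(g(x)+g(y))}<\infty.$$
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} If $\nu(V)<\infty$, one may take $g=1$. Then every unit flow of finite energy, as in \cite{Ly}, satisfies (viii).

\medskip

Completeness does not pass to subgraphs \cite[Theorem~3]{KL}. Our next result says when it does.

\begin{theorem}\label{cuts} (Characterization by cuts) The following are equivalent:
\begin{itemize}
\item[(i)] Every weighted graph $(b',c)$ over $(V,m)$ with $b'\le b$ satisfies $\SC$.
\item[(ii)] For every $o\in V$ and every $g\geq 0$ in $\ell^1(V,\nu)$,
$$\inf_{K\ni o\ \mathrm{finite}}\ \sum_{x\in K,\,y\notin K}b(x,y)(g(x)-g(y))_+=0.$$
\end{itemize}
\end{theorem}

We turn to metric criteria. A \emph{length} is a symmetric map $V\times V\to[0,\infty)$. A length $\sigma$ is \emph{intrinsic} if $\sum_yb(x,y)\sigma(x,y)^2\le\nu(x)$ for all $x$. A length $\lambda$ has \emph{finite energy} if $\sum_{x,y}b(x,y)\lambda(x,y)^2<\infty$. A \emph{ray} is a sequence $x_0,x_1,\dots$ of distinct vertices with $b(x_{n-1},x_n)>0$. Along a ray we write
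$$\sigma_n=\sigma(x_{n-1},x_n),\quad\lambda_n=\lambda(x_{n-1},x_n),\quad r_n=\sum_{j\le n}\sigma_j,\quad\theta_n=\sum_{j\ge n}\lambda_j.$$
Consider the following condition on $(b,\sigma)$, in which the fraction is read as $0$ if $\theta_n=0$.
\begin{itemize}
\item[$(G)$] There is a length $\lambda$ of finite energy such that every ray satisfies
\begin{equation}\label{G}
\theta_1=\infty\qquad\text{or}\qquad\sum_{n\geq 1}\Big(\sigma_n^2+\frac{r_n\sigma_n}{\log(3+1/\theta_n)}\Big)=\infty.
\end{equation}
\end{itemize}
A weighted graph $(b',c')$ over $(V',m')$ is \emph{subordinate to $(b,\sigma)$} if there is a map $\pi:V'\to V$ such that $\sigma(\pi\,\cdot,\pi\,\cdot)$ is intrinsic for it and
$$\sum_{x'\in\pi^{-1}(x),\ y'\in\pi^{-1}(y)}b'(x',y')\le b(x,y)\qquad\text{for all }x,y\in V.$$
In other words, one may lower edge weights and split vertices and edges, as long as $\sigma$ is intrinsic for the result.

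\begin{theorem}\label{rays} (Characterization by rays) For every length $\sigma$ the following are equivalent:
\begin{itemize}
\item[(i)] $(G)$ holds.
\item[(ii)] Every graph subordinate to $(b,\sigma)$ satisfies $\SC$.
\item[(iii)] Every tree without killing subordinate to $(b,\sigma)$ satisfies $\SC$.
\end{itemize}
In particular, if $(G)$ holds for an intrinsic $\sigma$, then the graph and all its subgraphs satisfy $\SC$.
\end{theorem}

\noindent\textbf{Remark.} (a) On graphs, the tests of \cite{HKS,GHHS,DHLZ} imply $(G)$, and $(G)$ can hold when they fail for every intrinsic metric. See Section~\ref{Rays}.

(b) The converse cannot be stated for the given graph alone. A complete graph with an incomplete subgraph violates $(G)$ for every intrinsic $\sigma$.

\medskip

For a connected locally finite graph let $v(r)$ be the number of vertices within combinatorial distance $r$ of a fixed vertex.

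\begin{theorem}\label{cubic}
{\rm(a)} A connected locally finite graph with $b\le1$ and $m\ge1$ satisfies $\SC$ if
$$\sum_{r\geq 1}\frac{r^2}{v(r)}=\infty.$$
{\rm(b)} If $f>0$ is non-decreasing and $\sum r^2/f(r)<\infty$, then some connected graph with $b\in\{0,1\}$, $c=0$, $m=1$ and $v(r)\le f(r)$ for large $r$ satisfies $\SI$.
\end{theorem}

\noindent\textbf{Remark.} No regularity of $v$ is needed. For example, $\liminf v(r)/r^3<\infty$ suffices in (a).

\medskip

Finally, we allow unbounded solutions of the heat equation. Let $s:[0,\infty)\to(0,\infty)$ be continuous and non-increasing. We call $\rho:V\to[0,\infty)$ an \emph{$s$-radius} if the sets $B_r=\{\rho<r\}$ are finite, $\sum_yb(x,y)(\rho(x)-\rho(y))^2\le m(x)$ for all $x$, and
$$|\rho(x)-\rho(y)|\le s(\rho(x)\vee\rho(y))\quad\text{whenever }b(x,y)>0.$$
The standard example is the distance to a vertex in an intrinsic metric with finite balls and finite jump size. We call $f:[0,\infty)\to[0,\infty)$ a \emph{uniqueness class for $s$} if the following holds for every graph with an $s$-radius and every $0<T<\infty$: a solution of $\frac d{dt}N+\widetilde LN=0$ on $[0,T]$ vanishes if $N_0=0$ and
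\begin{equation}\label{growth}
\int_0^T\sum_{x\in B_r}N_t(x)^2m(x)\,dt\le e^{f(r)}\quad\text{for all large }r.
\end{equation}

\begin{theorem}\label{class} (Optimal uniqueness class) The function $f$ fails to be a uniqueness class for $s$ if and only if there is a measurable $p>0$ with
\begin{equation}\label{p}
\int_0^\infty\frac{s(r)\,dr}{\sinh(s(r)p(r))}<\infty\qquad\text{and}\qquad\sup_r\Big(2\int_0^rp-f(r)\Big)<\infty.
\end{equation}
\end{theorem}

\begin{coro}\label{DC} For constant $s$, the function $f$ is a uniqueness class if and only if
$$\int_1^\infty\sup_{R\ge r}\exp\Big(-\frac{sf(R)}{2R}\Big)dr=\infty.$$
In particular, $\gamma r\log(1+r)$ is a uniqueness class if and only if $\gamma\le2/s$.
\end{coro}

\noindent\textbf{Remark.} (a) This is a condition of Denjoy--Carleman type. For $s=1$ it replaces Huang's range $\gamma<1/2$ by $\gamma\le2$. On $\Z$ with standard weights $s=1/\sqrt2$, so the constant in his example is optimal.

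(b) Suppose that $f\geq 1$ is increasing and $s(r)f(Ar)=O(r)$ for some $A>1$, as in \cite{HKS}. If \eqref{p} holds, then $p=O(f(Ar)/r)$ on half of $[r,Ar]$. So this interval contributes at least a fixed multiple of $r^2/f(Ar)$ to the first integral. Hence $\int^\infty r\,dr/f(r)=\infty$ implies uniqueness, which is the class of \cite{HKS}.

\section{Solutions and Green functions -- basic facts}\label{Basic}

We recall from \cite[Sections~6 and~7]{KL} that $1-w=(L+\alpha)^{-1}(\kappa/m)$. Moreover, for $f\ge0$ the function $(L+\alpha)^{-1}f$ is the increasing limit of the Dirichlet resolvents of a finite exhaustion, lies below every $l\ge0$ with $(\widetilde L+\alpha)l\ge f$, and solves the corresponding equation if it is finite. This has two consequences.
\begin{itemize}
\item[(F1)] There are $0\le w_n\le1$ with $1-w_n\in C_c(V)$, $(\cL+\kappa)w_n\ge0$ and $w_n\downarrow w$.
\item[(F2)] The bounded function $G=(L+\alpha)^{-1}(1_o/m)\geq 0$ solves $(\cL+\kappa)G=1_o$. If $l\ge0$ and $(\cL+\kappa)l\ge h\ge0$, then $\sum_xG(x)h(x)\le l(o)$.
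\end{itemize}
In (F1), $1-w_n$ is the Dirichlet resolvent applied to $\kappa/m$. Outside the finite set the inequality holds because $w_n$ is maximal there. In (F2) we used the symmetry of the resolvent. We also use Green's formula
$$\sum_x g\,\cL\varphi=\sum_x\varphi\,\cL g=\frac12\sum_{x,y}b(x,y)(g(x)-g(y))(\varphi(x)-\varphi(y))$$
for bounded $g$ and finitely supported $\varphi$. For $U\subseteq V$ let $\cL_U$ be the operator $\cL$ of the graph $b|_{U\times U}$. The next lemma is a form of the weak Omori--Yau principle of \cite{Hu1}.

\begin{lemma}\label{OY}
{\rm(a)} If $\SI$ holds, there are a non-empty $U\subseteq V$ and a bounded $u$ on $U$ with $-\cL_Uu\ge2\nu$.

{\rm(b)} If $c=0$ and $-\cL u\ge m$ for a bounded $u\ge0$, then $\SI$ holds.
\end{lemma}
\begin{proof}
(a) Take $\alpha=1$, $a=\frac12\sup w$, $U=\{w>a\}$ and $u=2w/a$. On $U$ we have $-\cL_Uw\ge-\cL w=\nu w\ge a\nu$.

(b) With $\alpha=1/\sup u$ we have $(\cL+\alpha m)u\le0$. Hence $w\ge\alpha u\not\equiv0$.
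\end{proof}

\section{Characterization by flows}\label{Flows}

A unit flow from $o$ satisfies
\begin{equation}\label{test}
\varphi(o)=\sum_{x,y}q(x,y)(\varphi(x)-\varphi(y)),\qquad\varphi\in C_c(V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{flows}]
\emph{Lower bound for $I$.} Let $l=(w_n+\eps)/(1+\eps)$ with $\eps>0$. Then $(\cL+\kappa)l\ge0$ and $\log l\in C_c(V)$. We use \eqref{test} with $\varphi=-\log l$ and Young's inequality $qt\le\Phi(q,p)+p(e^t-1)$. Since
$$\sum_yg(x)b(x,y)\Big(\frac{l(y)}{l(x)}-1\Big)=-g(x)\frac{\cL l(x)}{l(x)}\le\kappa(x)g(x),$$
summing first over $y$ gives $-\log l(o)\le I(q,g)$. Letting $n\to\infty$ and $\eps\to0$ yields $-\log w(o)\le I(q,g)$.

\emph{A minimizer.} Let $w(o)>0$ and put
$$g(x)=\frac{G(x)w(x)}{w(o)},\qquad q(x,y)=\frac{G(x)b(x,y)w(y)}{w(o)}.$$
Then $\sum_y(q(x,y)-q(y,x))=(w\cL G-G\cL w)(x)/w(o)=1_o(x)$. On each connected component $w$ is either positive or identically zero. The bounded function $l=-w\log w\ge0$ satisfies, by the equation for $w$,
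$$(\cL+\kappa)l(x)=\kappa(x)w(x)+\sum_yb(x,y)\Phi(w(y),w(x))=:h(x)\ge0.$$
Indeed, where $w>0$ both sides equal $\sum_yb(x,y)w(y)\log(w(y)/w(x))$. As $\Phi$ is homogeneous, (F2) gives
$$I(q,g)=\frac1{w(o)}\sum_xG(x)h(x)\le-\log w(o).$$
This proves the formula and the equivalence of $\SI$ and (vii).

$\SI\Rightarrow$(viii): Take the minimizer above, whose $g$ is bounded and in $\ell^1(V,\nu)$. With $p(x,y)=g(x)b(x,y)$ and $D=q-p$ we have
$$\Phi(q,p)\ge(\sqrt q-\sqrt p)^2\ge\frac{D^2}{4(|D|+p)}.$$
Now $|Z(x,y)|\le|D(x,y)|+|D(y,x)|$, and $t^2/(t+B)$ increases in $t>0$ for $B\geq 0$. By the Cauchy--Schwarz inequality the sum in (viii) is therefore at most $8I(q,g)$.

(viii)$\Rightarrow\SI$: Let $\alpha=1$ and assume $w=0$. Then $v_n=1-w_n\uparrow1$ and $\cL v_n\le\nu w_n$, so that
$$\cL(v_n^2)(x)\le2\nu(x)w_n(x)-\sum_yb(x,y)t_n(x,y)^2,\qquad t_n(x,y)=|v_n(x)-v_n(y)|\le1.$$
Put $B(x,y)=b(x,y)(g(x)+g(y))$. By \eqref{test} with $\varphi=v_n^2$ and Green's formula,
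$$v_n(o)^2\le2\sum_xg\nu w_n+\frac12\sum_{x,y}\big(2|Z|t_n-Bt_n^2\big)_+.$$
We have $2|Z|t_n-Bt_n^2\le3|Z|t_n-(|Z|+B)t_n^2\le\frac94Z^2/(|Z|+B)$. So the right hand side tends to $0$ by dominated convergence, while the left hand side tends to $1$.
\end{proof}

\section{Subgraphs and cuts}\label{Cuts}

\begin{proof}[Proof of Theorem~\ref{cuts}]
(ii)$\Rightarrow$(i): Suppose that $(b',c)$ satisfies $\SI$. Take $U$ and $u$ for this graph from Lemma~\ref{OY} and fix $o\in U$. Let $G_\alpha$ be the function in (F2) for the graph $(b'|_{U\times U},0)$ over $(U,\nu)$. With $l=\sup u-u$ we get $\sum G_\alpha\nu\le l(o)$. As $\alpha\downarrow0$, the $G_\alpha$ increase to some $g\in\ell^1(U,\nu)$, and $\cL'_Ug=1_o$ by monotone convergence. Extend $g$ by zero. For finite $K\ni o$, summation over $K\cap U$ gives
$$1=\sum_{x\in K\cap U,\ y\in U\setminus K}b'(x,y)(g(x)-g(y))\le\sum_{x\in K,\,y\notin K}b(x,y)(g(x)-g(y))_+.$$

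(i)$\Rightarrow$(ii): Suppose the infimum is positive. After scaling $g$ it equals $1$. Give the directed edge $(x,y)$ the capacity $b(x,y)(g(x)-g(y))_+$. For finite $K\ni o$, contract $V\setminus K$ to a sink. The max-flow min-cut theorem provides a flow $q_K$ of value $1$ from $o$ to $V\setminus K$ within these capacities. It runs along strictly decreasing values of $g$. Hence it avoids $\{g>g(o)\}$, and $q_K\le g(o)b$. By dominated convergence, a pointwise limit $q$ along a suitable exhaustion is a unit flow from $o$.

Put $b'(x,y)=b'(y,x)=q(x,y)/(g(x)-g(y))$ if $q(x,y)>0$, and $b'=0$ on all other pairs. Then $b'\le b$, and in the graph $b'$ the pair $(q,g\wedge g(o))$ has $Z=0$. By Theorem~\ref{flows}, $(b',c)$ satisfies $\SI$.
\end{proof}

\section{A test along rays}\label{Rays}

We first restate \eqref{G} in a way which is linear in $\lambda$. A \emph{schedule} for a ray is a summable sequence $\delta_n>0$ with $\delta_n\ge\sigma_n^2$. One may think of $\delta_n$ as the time spent on the $n$-th edge. The \emph{cost} of the schedule is
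$$\sum_n\lambda_n\exp(\psi_n),\qquad\text{where }\psi_n=\sum_{j\le n}\sigma_j^2/\delta_j.$$

\begin{lemma}\label{schedule} A ray violates \eqref{G} if and only if it has a schedule of finite cost.
\end{lemma}
\begin{proof}
Let the cost be finite. Then $\sum\sigma_n^2<\infty$ and $\theta_n\le C\exp(-\psi_n)$, so it suffices to bound $\sum r_n\sigma_n/(1+\psi_n)$. For $k\ge0$ let $I_k=\{n:2^k\le1+\psi_n<2^{k+1}\}$ and $\ell_k=\sum_{I_k}\sigma_n$. The Cauchy--Schwarz inequality gives $\ell_k^2\le2^{k+1}\sum_{I_k}\delta_n$. Hence
$$\sum_n\frac{r_n\sigma_n}{1+\psi_n}\le\sum_{j\le k}2^{-(k-j)/2}\frac{\ell_k}{2^{k/2}}\frac{\ell_j}{2^{j/2}}\le4\sum_k\frac{\ell_k^2}{2^k}\le8\sum_n\delta_n.$$

Conversely, let \eqref{G} fail. If some $\theta_n$ vanishes, take $\delta_n=2^{-n}+\sigma_n^2$. Otherwise let $\Psi_n=\log(3+1/\theta_n)$, $I_k=\{n:2^k\le\Psi_n<2^{k+1}\}$ and $\ell_k=\sum_{I_k}\sigma_n$. From $\ell_k^2\le2\sum_{I_k}r_n\sigma_n$ we get $\sum2^{-k}\ell_k^2<\infty$. Thus
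$$\delta_n=2^{-n}+\sigma_n^2+2^{2-k}\ell_k\sigma_n,\qquad n\in I_k,$$
is a schedule. It has $\sum_{I_k}\sigma_n^2/\delta_n\le2^{k-2}$, and so $\psi_n\le\Psi_n/2$. Its cost is at most
\[\sum_n(\theta_n-\theta_{n+1})(3+1/\theta_n)^{1/2}\le\sqrt3\,\theta_1+2\sqrt{\theta_1}.\qedhere\]
\end{proof}

\begin{prop}\label{ray} Assume $\SI$. If $\sigma$ is intrinsic and $\lambda$ has finite energy, then some ray has a schedule of finite cost.
\end{prop}
\begin{proof}
Take $U$ and $u$ from Lemma~\ref{OY} and put $\delta(x,y)=u(y)-u(x)$. For neighbors in $U$ write $x\to y$ if $\delta(x,y)>\sigma(x,y)^2$. We have $\sum_{y\in U}b\,(\delta-\sigma^2)(x,y)\ge\nu(x)$. Dropping the terms with neither $x\to y$ nor $y\to x$, which are non-positive, gives
\begin{equation}\label{balance}
D(x):=\sum_{y:\,x\to y}b\,(\delta-\sigma^2)(x,y)\ \ge\ \nu(x)+\sum_{z:\,z\to x}b\,(\delta+\sigma^2)(z,x).
\end{equation}
Let $(X_n)$ be the Markov chain which starts at some $o\in U$ and moves along $x\to y$ with probability $b\,(\delta-\sigma^2)(x,y)/D(x)$. As $u$ is bounded and increases strictly along the chain, its trajectory is a ray with schedule $\delta_n=\delta(X_{n-1},X_n)$. Put
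$$a_n=\prod_{j=1}^n\frac{\delta_j+\sigma_j^2}{\delta_j-\sigma_j^2}\ge\exp(2\psi_n),\qquad A_k(x)=\sum_{n=0}^k\EE[a_n;X_n=x].$$
Then $A_0=1_o$ and
$$A_{k+1}(x)=1_o(x)+\sum_{z:\,z\to x}\frac{A_k(z)}{D(z)}\,b\,(\delta+\sigma^2)(z,x).$$
By \eqref{balance} and induction, $A_k\le D/\nu(o)$. Consequently,
$$\EE\sum_{n\ge1}a_{n-1}\frac{\lambda_n^2}{\delta_n}\le\frac1{\nu(o)}\sum_{x\to y}b(x,y)\lambda(x,y)^2<\infty.$$
Pick a trajectory on which the series converges. Since $\psi_n\le\psi_{n-1}+1$, its cost is at most $3(\sum a_{n-1}\lambda_n^2/\delta_n)^{1/2}(\sum\delta_n)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rays}, {\rm(i)$\Rightarrow$(ii)}]
Let $\lambda$ be as in $(G)$. Enlarging it, we may assume $\lambda(x,y)\ge\eps(x)$ for some $\eps:V\to(0,\infty)$. Suppose that a subordinate graph satisfies $\SI$. The pull-back of $\lambda$ has finite energy there, so Proposition~\ref{ray} gives a ray in $V'$ with a schedule of finite cost. Its image under $\pi$ is a path of finite $\lambda$-length, which therefore visits each vertex finitely often. Erasing loops leaves a ray whose edges form a subsequence of those of the path. The corresponding $\delta_n$ form a schedule of finite cost. By Lemma~\ref{schedule} this contradicts $(G)$.
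\end{proof}

We now compare $(G)$ with the capacity test in the form of \cite[Theorem~4.4]{DHLZ}, which contains the tests of \cite{HKS,GHHS}. For finite $A$ let $\Cp(A)$ be the infimum of $\frac12\sum b(x,y)(\varphi(x)-\varphi(y))^2$ over $\varphi\in C_c(V)$ with $1_A\le\varphi\le1$.

\begin{prop}\label{cap} Let $\rho\ge0$ have finite sublevel sets $B_r$, and let $\sigma$ be a positive multiple of $1\wedge|\rho(x)-\rho(y)|$. If $\int^\infty r\,dr/\log(3+\Cp(B_r))=\infty$, then $(G)$ holds.
\end{prop}
\begin{proof}
We may take the multiple to be one. Let $C_k=3+\Cp(B_{2^k})$ and choose $\varphi_k$ admissible for $B_{2^k}$ with energy at most $C_k$. Then
$$\lambda(x,y)=\sum_{k\geq 1}2^{-k}C_k^{-1/2}|\varphi_k(x)-\varphi_k(y)|$$
has finite energy. On a ray with $\theta_1<\infty$ and $\sum\sigma_n^2<\infty$ we have $\rho(x_n)\le C+r_n$, and so $r_n\to\infty$. For large $k$, the inequality $r_{n-1}\le2^{k-1}$ thus implies $\theta_n\ge2^{-k}C_k^{-1/2}$. Since $r_n\sigma_n\ge\int_{r_{n-1}}^{r_n}r\,dr$, the series in \eqref{G} dominates a multiple of a tail of $\sum4^k/(k+\log C_k)$. This diverges because $\sum4^k/\log C_k$ does.
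\end{proof}

\noindent\textbf{Example.} Let $R_k=2^{2^k}$. Put $F_+(r)=R_k^3$ on $[R_k,R_{k+1})$ for even $k$, and $F_+(r)=r^3$ elsewhere. Define $F_-$ in the same way with odd $k$. On $\Z$ give the $n$-th edge to the right, respectively left, of $0$ the length $\sigma=1/n$ and the weight $b=n^2\exp F_\pm(1+\dots+1/n)$. Let $c=0$ and $m(x)=\sum_yb(x,y)\sigma(x,y)^2$.

Then $(G)$ holds with $\lambda=1/b$, since each interval on which $F_\pm$ is constant contributes an amount of order $R_k$ to \eqref{G}. On the other hand, every intrinsic length is at most $\sqrt5\,\sigma$ on edges, and the $\sigma$-ball of radius $r$ has capacity at least $\frac12\exp(r^3)$. So the capacity test fails for every admissible $\rho$.

\section{Construction of incomplete trees}\label{Trees}

The implication (ii)$\Rightarrow$(iii) of Theorem~\ref{rays} is trivial. For the remaining one we find a random scheduled ray which does not overload any edge, and build a tree from its initial segments.

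\begin{proof}[Proof of Theorem~\ref{rays}, {\rm(iii)$\Rightarrow$(i)}]
Assume that $(G)$ fails. Let $E$ be the set of unoriented edges and $\|\lambda\|^2=\sum_Eb\lambda^2$. Fix a summable $\eps:E\to(0,\infty)$. For a ray with edges $e_1,e_2,\dots$ we only use schedules with $\delta_n\in\eps(e_n)\N$. This is no restriction, as rounding up preserves summability and does not raise the cost. For such a scheduled ray $\gamma$ put
$$a_n=\exp(\psi_n+1-2^{-n}),\qquad\mu_\gamma=\sum_{n\ge1}a_n1_{e_n}.$$
By Lemma~\ref{schedule}, for each $\lambda$ of finite energy there is a $\gamma$ with $\sum_E\lambda\mu_\gamma<\infty$.

\emph{Step 1: A uniform bound.} Let $\Gamma(o,k)$ be the set of those $\gamma$ which start at $o$ and have $\sum\delta_n\le k\in\N$. Enumerate the non-empty ones among these sets as $\Gamma_1,\Gamma_2,\dots$. For one of them, say $\Gamma=\Gamma(o,k)$, there is a $C$ with
\begin{equation}\label{modulus}
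\inf_{\gamma\in\Gamma}\sum_E\lambda\mu_\gamma\le C\|\lambda\|\qquad\text{for all }\lambda\ge0.
\end{equation}
Otherwise there are $\lambda_{ij}$, $i\in\N$, with $\|\lambda_{ij}\|\le2^{-i-j}$ and $\sum_E\lambda_{ij}\mu_\gamma\ge1$ on $\Gamma_j$. Their sum has finite energy and gives every $\gamma$ infinite cost, which is impossible.

\emph{Step 2: Random rays.} For finite $K\subseteq V$ let $E_K$ be the set of edges meeting $K$, and let $H=\ell^2(E_K,1/b)$. The restrictions of the $\mu_\gamma$, $\gamma\in\Gamma$, to $E_K$ have finite support. Let $\mu\geq 0$ be the element of least norm in their closed convex hull in $H$. Then $\langle\mu,\mu_\gamma\rangle_H\ge\|\mu\|_H^2$ for all $\gamma\in\Gamma$, and \eqref{modulus} with $\lambda=\mu/b$ gives $\|\mu\|_H\le C$. Hence there is a finitely supported probability measure $P_K$ on $\Gamma$ with
\begin{equation}\label{plan}
\Big\|\int\mu_\gamma\,dP_K(\gamma)\Big\|_H\le C+1.
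\end{equation}

\emph{Step 3: The limit.} The initial segments $\omega=(e_1,\delta_1,\dots,e_n,\delta_n)$ of elements of $\Gamma$ form a countable tree, rooted at the empty segment. Write $e(\omega)=e_n$, $\delta(\omega)=\delta_n$, $a(\omega)=a_n$, and $\omega^-$ for the parent. At the root $a=1$. Let $P_K(\omega)$ be the probability that $\gamma$ begins with $\omega$. Along a suitable exhaustion, $P_K(\omega)$ converges to some $P(\omega)$ for every $\omega$.

By \eqref{plan} and $a_n\ge1$, the probability of a step from $x\in K$ to the complement of a finite set $F$ is at most $(C+1)(\sum_{y\notin F}b(x,y))^{1/2}$. This is small for large $F$, uniformly in $K$. Also, each edge admits only finitely many values of $\delta$. Hence no mass is lost in the limit, and $P(\omega)$ is the sum of $P$ over the children of $\omega$. So $P$ comes from a probability measure on infinite branches. By Fatou's lemma,
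$$\Theta(e)=\sum_{\omega:\,e(\omega)=e}P(\omega)a(\omega)\qquad\text{satisfies}\qquad\sum_E\Theta^2/b<\infty.$$
Put $\lambda=\Theta/b$. The expected $\lambda$-length of a branch is at most $\sum_E\lambda\Theta<\infty$. Choose $M$ such that the branches of $\lambda$-length at most $M$ have positive measure. From now on $P$ refers to the restriction of the measure to these branches, while $\Theta$ and $\lambda$ are unchanged.

\emph{Step 4: The tree.} Let $V'=\{\omega:P(\omega)>0\}$ and let $\pi(\omega)$ be the endpoint of $\omega$ in $V$. For $\omega\in V'$ other than the root put $\eta(\omega)=\lambda(e(\omega))+3\delta(\omega)$ and
$$b'(\omega^-,\omega)=P(\omega)\frac{a(\omega)+a(\omega^-)}{2\eta(\omega)},\qquad h(\omega^-,\omega)=P(\omega)\frac{a(\omega)-a(\omega^-)}2>0.$$
The total weight of the edges above $e\in E$ is at most $\Theta(e)/\lambda(e)=b(e)$, and there are none if $\Theta(e)=0$. In particular $b'$ has finite row sums. Let $m'(\omega)$ be the sum of $h$ over the edges at $\omega$. It is positive, and it is finite because $a$ grows by a factor of at most $\exp(2)$ along an edge. As $\sigma^2\le\delta$, on every edge
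$$\frac h{b'\eta}\ge\tanh\frac{\sigma^2}{2\delta}\ge\frac{\sigma^2}{3\delta}\ge\frac{\sigma^2}\eta.$$
Thus $b'\sigma^2\le h$, and the tree $(b',0)$ over $(V',m')$ is subordinate to $(b,\sigma)$.

Let $u$ vanish at the root and let $u(\omega)=u(\omega^-)+\eta(\omega)$. Then $0\le u\le M+3k$. Summing over the children $\omega'$ of $\omega$, we find
$$-\cL'u(\omega)=\sum_{\omega'}\big(P(\omega')a(\omega)+h(\omega,\omega')\big)-\big(P(\omega)a(\omega)-h(\omega^-,\omega)\big)=m'(\omega).$$
At the root the last bracket is absent, so $-\cL'u\ge m'$ there. By Lemma~\ref{OY}, the tree satisfies $\SI$.
\end{proof}

\section{Volume growth in the combinatorial distance}\label{Cubic}

In this section $B_r$ and $S_r$ are the closed combinatorial balls and spheres. The idea is that crossing $R$ spheres containing $v$ vertices takes a mean time of order at least $R^3/v$.

\begin{proof}[Proof of Theorem~\ref{cubic}]
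(a) Assume $\SI$ and take $U$ and $u$ from Lemma~\ref{OY}. For large $R$ let $M(R)=\max_{U\cap B_R}u=u(z)$ and $v=v(2R)$. As $u$ has no local maximum, $U$ has no finite component. So there is a $g\ge0$ on $U$ with $\cL_Ug=1_z$ on $U\cap B_{2R-1}$ and $g=0$ elsewhere. Green's formula with the function $M(2R)-u$, which is non-negative on $U\cap B_{2R}$, gives
\begin{equation}\label{time}
t:=\sum_Ug\le\sum_U(M(2R)-u)\,\cL_Ug\le M(2R)-M(R).
\end{equation}
In particular $g\le t\le1$ for large $R$.

Orient the edges in $U$ such that $g(x)\ge g(y)$, and put $J(x,y)=b(x,y)(g(x)-g(y))$. For non-decreasing $\chi$ with $\chi(0)=0$, Green's formula gives
\begin{equation}\label{chi}
\sum J(x,y)\big(\chi(g(x))-\chi(g(y))\big)=\chi(g(z))\le\chi(1).
\end{equation}
For $R\le r<2R$, the sum of $J$ over the edges between $S_r$ and $S_{r+1}$ is at least $1$. We sort all these edges into three kinds.

Those with $g(x)\le v^{-2}$ carry a total of at most $1$, since there are at most $v^2$ of them.

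Those with $g(x)>v^{-2}$ and $g(y)<g(x)/2$ carry a total of at most $\log_2(2v^2)$. This is \eqref{chi} with $\chi(a)=\log_2^+(2v^2a)$.

Each remaining edge has $2^{-j-1}<g(x)\le2^{-j}$ for some $j$, and then both its ends lie in $A_j=\{2^{-j-2}<g\le2^{-j}\}$. Let $p_{jr}$ and $E_{jr}$ be the sums of $J$ and of $J^2$ over such edges between $S_r$ and $S_{r+1}$. Let $n_{jr}=\frac12\#(A_j\cap(S_r\cup S_{r+1}))$. There are at most $n_{jr}^2$ such edges, so $p_{jr}\le n_{jr}E_{jr}^{1/2}$. Moreover, $\sum_rE_{jr}\le2^{-j}$ by $b\le1$ and \eqref{chi} with $\chi(a)=a\wedge2^{-j}$. Also $\sum_rn_{jr}\le\#A_j\le v\wedge2^{j+2}t$. H\"older's inequality yields
$$\sum_{j,r}(1\wedge p_{jr})\le\sum_{j,r}p_{jr}^{2/3}\le\sum_{j\in\Z}2^{-j/3}(v\wedge2^{j+2}t)^{2/3}\le C(tv)^{1/3}$$
with an absolute constant $C$. Altogether,
$$R\le1+\log_2(2v^2)+C(tv)^{1/3}.$$
If $v\le R^4$ and $R$ is large, this gives $R^3/v\le(2C)^3t$. If $v>R^4$, then $R^3/v\le1/R$. Summing over $R=2^k$ and using \eqref{time}, we get $\sum_k8^k/v(2^k)<\infty$. Hence $\sum r^2/v(r)<\infty$.

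\smallskip

(b) We use the antitrees of \cite{Wo}. The function $h(r)=\inf_{n\ge r}f(n)/n^2$ is non-decreasing, and
$$\sum_{r\geq 1}\frac1{h(r)}\le\sum_{r\geq 1}\ \sum_{k:\,2^{k+1}>r}\frac{4^{k+1}}{f(2^k)}\le\sum_{k\geq 0}\frac{8^{k+1}}{f(2^k)}<\infty.$$
Take spheres of sizes $n_0=1$ and $n_r=\lceil rh(r)\rceil$, and join all vertices of consecutive spheres. For large $r$ we have $v(r)\le r^2h(r)\le f(r)$ and $v(r)/(n_rn_{r+1})\le1/h(r)$. So the radial function with $u(0)=0$ and $u(r+1)-u(r)=v(r)/(n_rn_{r+1})$ is bounded. It solves $-\cL u=1$, and Lemma~\ref{OY} applies.
\end{proof}

\section{The uniqueness class of the heat equation}\label{Heat}

Put $s_0=s(0)$ and, for integers $k\ge0$,
$$p_k=\frac2s\arsinh(2^{k-1}s),\qquad\tau_k=\frac s{\sinh(sp_k)}=\frac{2^{-k}}{\sqrt{1+4^{k-1}s^2}}.$$
The function $p_k$ is non-decreasing in $r$ and at most $2^k$. For fixed $r$, the map $\beta\mapsto p=\frac2s\arsinh(\beta s/2)$ is concave with derivative $\beta s/\sinh(sp)$. Thus
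\begin{equation}\label{gap}
\tau_k\le4\tau_{k+1},\qquad p_{k+1}-p_k\ge\tfrac12\,4^k\tau_k\ge\eps_0:=(4+s_0^2)^{-1/2}.
\end{equation}
A graph with an $s$-radius is locally finite. We write $\|\cdot\|_R$ for the norm of $\ell^2(B_R,m)$, and regard functions of $r$ as functions on $V$ via $\rho$. The next lemma localizes Davies' method of exponential weights \cite{Da}.

\begin{lemma}\label{weight} Let $N$ solve the heat equation on $[0,T]$ with $\sup_t\|N_t\|_R\le A$. Let $\omega(r)$ be a positive multiple of $\exp(-\int_0^rp_k)$. Then, for $0\le t'\le t\le T$,
$$\|\omega N_t\|_R\le e^{4^k(t-t')}\big(\|\omega N_{t'}\|_R+2(2+4^ks_0^2)\,\omega(R)A\big).$$
\end{lemma}
\begin{proof}
Let $x,y$ be neighbors and $d=|\rho(x)-\rho(y)|$. Between $\rho(x)$ and $\rho(y)$ we have $s\ge d$. As $\arsinh(a)/a$ decreases, $|\log(\omega(x)/\omega(y))|\le2\arsinh(2^{k-1}d)$, that is,
$$(\omega(x)-\omega(y))^2\le4^kd^2\omega(x)\omega(y).$$
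In particular $\omega(x)/\omega(y)\le2+4^ks_0^2$. Let $\eps=(2+4^ks_0^2)\omega(R)$ and $\varphi=(\omega-\eps)_+$. Then the support of $\varphi$ and its neighbors lie in $B_R$. The heat equation, summation by parts and $c\ge0$ give
\begin{align*}
\frac d{dt}\|\varphi N\|^2&\le\sum_{x,y}b(x,y)\Big(N(x)N(y)(\varphi(x)-\varphi(y))^2-\big((\varphi N)(x)-(\varphi N)(y)\big)^2\Big)\\
&\le4^k\|\omega N\|_R^2\le2\cdot4^k\big(\|\varphi N\|^2+\eps^2A^2\big).
\end{align*}
Now apply Gronwall's lemma and $\varphi\le\omega\le\varphi+\eps$.
\end{proof}

We iterate this estimate backwards in time, as in Grigor'yan's argument \cite{Gri}. In order to obtain the exact condition, the weight is carried over from each step to the next.

\begin{proof}[Proof of Theorem~\ref{class}]
\emph{Necessity of \eqref{p}.} Let $N\ne0$ be a solution with $N_0=0$ and \eqref{growth}. Replace it by the solution $T^{-1/2}\int_0^tN$. Then $F(r)=\log^+\sup_t\|N_t\|_r$ is non-decreasing, left continuous, and at most $f(r)/2$ for large $r$. Starting from $r_0=H_0=0$, define
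$$r_k=\sup\Big\{r\ge r_{k-1}:F(r)\le H_{k-1}+\int_{r_{k-1}}^rp_k\Big\},\qquad H_k=H_{k-1}+\int_{r_{k-1}}^{r_k}p_k.$$
Each $r_k$ is finite. Otherwise Lemma~\ref{weight}, with index $k+1$ and $t'=0$, and \eqref{gap} would give $\|\omega N_t\|_R\le Ce^{-\eps_0R}$ for arbitrarily large $R$, so that $N=0$. By construction,
\begin{equation}\label{contact}
F(r_k)\le H_k,\qquad F(r)>H_k+\int_{r_k}^rp_k\quad\text{for }r>r_k,\ k\ge1.
\end{equation}
Since $p_k\to\infty$ uniformly, the second inequality forces $r_k\to\infty$. Put $p=p_k$ on $(r_k,r_{k+1}]$. This function is non-decreasing, and \eqref{contact} gives $\int_0^rp\le F(r)$ for $r>r_1$. By \eqref{gap}, the first integral in \eqref{p} is at most $4\sum t_k$, where $t_k=\int_{r_{k-1}}^{r_k}\tau_k$. It remains to show $\sum t_k<\infty$.

Assume the contrary. Let $A_k=\sum_{j\le k}4^jt_j$ and
$$\omega_k(r)=\exp\Big(\int_r^{r_k}p_{k+1}-\sum_{j=1}^k\int_{r_{j-1}}^{r_j}p_{j+1}\Big),\qquad E_k(t)=\|\omega_kN_t\|_{r_k},$$
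with $E_k(t)=0$ for $t\le0$. We have $\omega_k\le\omega_{k+1}$ on $[0,r_k]$, so $E_k\le E_{k+1}$. By \eqref{gap} and \eqref{contact}, $\omega_k(r_k)e^{F(r_k)}\le e^{-A_k/2}$. Hence Lemma~\ref{weight} with index $k+1$ gives
$$E_k(t)\le e^{4^kt_k/4}\big(E_k(t-t_k/16)+C4^ke^{-A_k/2}\big),$$
where $C$ depends only on $s_0$. Let $J=\{j:t_j\ge2^{-j}\}$. Then $\sum_Jt_j=\infty$, and $A_j\ge2^j$ for $j\in J$. We apply the last estimate successively to the $j\in J$ with $j\ge k$ until the time is negative. This yields
$$E_k(t)\le C\sum_{j\in J,\,j\ge k}4^je^{-A_j/4}\le C\sum_{j\ge k}4^je^{-2^j/4}\longrightarrow0,\qquad k\to\infty.$$
As $E_k$ increases with $k$ and $r_k\to\infty$, we get $N=0$, a contradiction.

\smallskip

\emph{Sufficiency of \eqref{p}.} Let $\Lambda_k=\int_0^\infty(p_k-p)_+$. Define $\beta(r)$ by $p=\frac2s\arsinh(\beta s/2)$ and put $\tau=s/\sinh(sp)$. By concavity, $(p_k-p)_+\le2^k\beta\tau1_{\{2^k>\beta\}}$. Therefore
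\begin{equation}\label{Lambda}
\sum_k4^{-k}\Lambda_k\le2\int_0^\infty\tau<\infty.
\end{equation}

Define $0=\rho_0<\rho_1<\dots$ by $\rho_n-\rho_{n-1}=s(\rho_n)=:s_n$. Then $\rho_n\to\infty$. On $V=\{0,1,\dots\}$ put $b(n-1,n)=1/s_n$, $m(n)=s_n+s_{n+1}$ and $c=0$. Then $\rho$ is an $s$-radius. Define polynomials in $z$ by $\phi_0=1$, $y_0=0$ and
$$y_{n+1}=y_n+z\,m(n)\phi_n,\qquad\phi_{n+1}=\phi_n+s_{n+1}y_{n+1}.$$
For every smooth $h$, the function $N_t(n)=\phi_n(\frac d{dt})h(t)$ solves the heat equation.

Let $|z|\le4^k$. From $n$ to $n+1$, the quantity $|\phi_n|+2^{-k}|y_n|$ grows at most by the factor
$$(1+2^{k+1}s_n)^2\le\exp\big(s_np_{k+2}(\rho_n)\big)\le\exp\Big(\int_{\rho_n}^{\rho_{n+1}}p_{k+2}+2^{k+2}(s_n-s_{n+1})\Big).$$
Together with $p_{k+2}\le p_{k+3}-\eps_0$, this gives
$$|\phi_n(z)|\le\exp\Big(\int_0^{\rho_n}p-\eps_0\rho_n+\Lambda_{k+3}+2^{k+2}s_0\Big).$$

We choose $h$ by Ingham's construction \cite{In}. Let $n_k=\lceil\Lambda_{k+3}+2^{k+2}s_0+k^2\rceil$. Consider a sum of independent random variables of which, for each $k\ge1$, exactly $n_k$ are uniform on $[-4^{2-k},4^{2-k}]$. By \eqref{Lambda} the sum is bounded. Its characteristic function has modulus at most $e^{-n_k}$ for $|\xi|\ge4^{k-1}$. So it has a smooth density $h$, which after a translation is supported in some interval $(0,T)$. Fourier inversion and $\sum4^ke^{-k^2}<\infty$ give
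$$|N_t(n)|\le C\exp\Big(\int_0^{\rho_n}p-\eps_0\rho_n\Big).$$
Since $\sum m(n)e^{-2\eps_0\rho_n}<\infty$, a small multiple of $N$ satisfies \eqref{growth}. Moreover, $N_0=0$ and $N_t(0)=h(t)\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{DC}]
Let $\delta(r)$ be the integrand. If $f$ is not a uniqueness class, the proof above gives \eqref{p} with a non-decreasing $p$. Then $\delta(r)\le C\exp(-\frac sr\int_0^rp)$ for $r\ge1$. This is integrable by the P\'olya--Knopp inequality $\int_0^\infty\exp(\frac1r\int_0^r\log a)\,dr\le e\int_0^\infty a$, applied to $a=e^{-sp}$.

Conversely, let $\delta$ be integrable. The function $s^{-1}\log(1/\delta(r))$ is non-negative, non-decreasing, unbounded and at most $f(r)/(2r)$. Its maximum with $1$ therefore satisfies \eqref{p}.
\end{proof}

\end{document}
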